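\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stress-Energy in All Even Dimensions]{Stress-Energy in Liouville Conformal Field Theory in All Even Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

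\begin{abstract}
Kupiainen and Oikarinen obtained the stress-energy tensor of Liouville Conformal Field Theory on the two-sphere, for couplings $\gamma<2$, by differentiating the correlation functions in the metric. We extend their theorem to all closed manifolds of even dimension $d$ that carry the underlying Gaussian field, to all compact surfaces with boundary, and to all couplings $0<\gamma\le\sqrt{2d}$, the critical one included. Correlation functions with any number of stress-energy insertions exist, are smooth at distinct points and satisfy the Ward identities. We also find the leading singularity when a stress-energy tensor approaches a vertex operator or a second stress-energy tensor. For $d\ge4$ the latter does not depend on $\gamma$, as predicted by Levy and Oz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main result}

\subsection{Local conformal symmetry}

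A conformal field theory on a compact $d$-dimensional manifold $M$ attaches a correlation function
\[
Z(g,\bx)=\Big\langle\prod_{i=1}^NV_{\alpha_i}(x_i)\Big\rangle_g
\]
to a Riemannian metric $g$ and distinct points $\bx=(x_1,\dots,x_N)$. For smooth symmetric $2$-tensors $h_j$ we write
\[
D^nZ(h_1,\dots,h_n)=\partial_{t_1}\cdots\partial_{t_n}Z\big(g+\textstyle\sum_jt_jh_j,\bx\big)\big|_{t=0}.
\]
Conformal symmetry means that, for all diffeomorphisms $\psi$ and smooth functions $\omega$,
\begin{align}
Z(\psi^*g,\bx)&=Z(g,\psi(\bx)),\label{diffeo}\\
DZ(2\omega g)&=\Big(\ba_g(\omega)-\sum_i\Delta_i\omega(x_i)\Big)Z.\label{weyl}
\end{align}
The $\Delta_i$ are the scaling dimensions. The anomaly $\ba_g$ is a measure built locally from $g$, and $\ba_g(\omega)$ is the integral of $\omega$ against it.

The correlation functions of the \emph{stress-energy tensor} are the kernels in
\begin{equation}\label{defT}
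D^nZ(h_1,\dots,h_n)=\frac1{(-4\pi)^n}\int\Big\langle\prod_jT^{a_jb_j}(z_j)\prod_iV_{\alpha_i}(x_i)\Big\rangle_g\prod_jh_{j,a_jb_j}(z_j)\,dv_g(z_j).
\end{equation}
With $\mathbf h=(h_1,\dots,h_n)$ and $\cL_v$ the Lie derivative along a vector field $v$ tangent to $\partial M$, the \emph{Ward identities} are
\begin{align}
D^{n+1}Z(\cL_vg,\mathbf h)+\sum_jD^nZ(\dots,\cL_vh_j,\dots)&=\sum_iv(x_i)\cdot\partial_{x_i}D^nZ(\mathbf h),\label{W1}\\
D^{n+1}Z(2\omega g,\mathbf h)+\sum_jD^nZ(\dots,2\omega h_j,\dots)&=D^n\Big[\Big(\ba_g(\omega)-\sum_i\Delta_i\omega(x_i)\Big)Z\Big](\mathbf h).\label{W2}
\end{align}
They include the contact terms. Away from other insertions they say that $\nabla^aT_{ab}=0$ and $g^{ab}T_{ab}\,dv_g=-2\pi\ba_g$.

For $d=2$ they take a more familiar form \cite{BPZ,EgOo}. In a chart where $g=e^\sigma|dz|^2$ put
\[
T=T_{zz}+\tfrac{c_L}{12}\big(\partial_z^2\sigma-\tfrac12(\partial_z\sigma)^2\big),
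\]
where $c_L$ is the central charge, and let $\bar T$ be the conjugate field. Let $Y$ be the product of the vertex operators and of any number of fields $T(z_j)$, $\bar T(w_k)$ at further distinct interior points. Let $Y_j$ be $Y$ with $T(z_j)$ removed, and set $\lla\cdot\rra=\prod_ie^{\Delta_i\sigma(x_i)/2}\langle\cdot\rangle_g$. The identity is
\begin{equation}\label{wardid}
\lla T(z)Y\rra=\sum_j\frac{c_L/2}{(z-z_j)^4}\lla Y_j\rra+\sum_y\Big(\frac{\Delta_y}{(z-y)^2}+\frac{\partial_y}{z-y}\Big)\lla Y\rra .
\end{equation}
Here $y$ runs over the $z_j$, with $\Delta_y=2$, and over the $x_i$, with $\Delta_y=\Delta_i/2$. In these sums and in the definition of $\lla\cdot\rra$, only points of the chart are counted.

In a boundary chart, with values in the closed upper half-plane, one uses Cardy's doubling \cite{Car84}. One sets $T(z)=\bar T(\bar z)$ for $\operatorname{Im}z<0$, so that each $\bar T$ counts as a $T$ at the mirror point. The mirror images of the interior $x_i$ are included among the $y$, and a boundary point $x_i$ is counted once, with $\Delta_y=\Delta_i$.

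\subsection{Path integrals and Liouville Conformal Field Theory}

Let $d$ be even. Denote by $P_g=(-\Delta_g)^{d/2}+\cdots$ the critical GJMS operator \cite{GJMS} and by $\mathcal Q_g$ Branson's curvature \cite{Bra}. We use the densities
\[
\bP_gu=\kappa^{-1}(P_gu)\,dv_g,\qquad \bq_g=\kappa^{-1}\mathcal Q_g\,dv_g,\qquad\kappa=\tfrac12(d-1)!\,|\mathbb S^d|.
\]
Liouville Conformal Field Theory (LCFT) is the path integral with action
\[
\tfrac12\int\phi\,\bP_g\phi+Q\,\bq_g(\phi)+\mu\int e^{\gamma\phi}dv_g,\qquad Q=\frac d\gamma+\frac\gamma2,
\]
and vertex operators $V_\alpha=e^{\alpha\phi}$. We consider two settings.

\begin{itemize}
\item[(A)] $M$ is closed and connected, $\mu>0$, and $g$ is \emph{admissible}: $P_g\ge0$ and its kernel consists of the constants. This is the condition for the Gaussian field to exist. It holds on all surfaces and, for example, on round spheres and flat tori of any even dimension \cite{DHKS}.
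\item[(B)] $M$ is a compact connected surface with boundary, $g$ is arbitrary, and the field has free boundary conditions. The action contains the extra term $\int_{\partial M}\mu_\partial e^{\gamma\phi/2}d\ell_g$, where $\mu_\partial$ is constant on each component of $\partial M\setminus\bx$. Both $\mu$ and $\mu_\partial$ are nonnegative, and they do not both vanish identically.
\end{itemize}
The dimensions are $\Delta_i=\alpha_i(Q-\alpha_i/2)$ in the interior and $\Delta_i=\alpha_i(Q-\alpha_i)$ on the boundary. The \emph{Seiberg bounds} are
\begin{equation}\label{seiberg}
s:=\sum_i\alpha_i-Q\,\bq_g(1)>0,\qquad\alpha_i<Q\ \ (x_i\notin\partial M),\qquad\alpha_i<Q/2\ \ (x_i\in\partial M).
\end{equation}

LCFT was constructed on the two-sphere in \cite{DKRV} and on other surfaces in \cite{GRV,HRV,Wu}. The theory with $d\ge4$ was proposed by Levy and Oz \cite{LO}. It was constructed on spheres by Cercl\'e \cite{Cer22} and on admissible manifolds by Dello Schiavo, Herry, Kopfer and Sturm \cite{DHKS}.

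The rigorous work on Ward identities concerns $d=2$ and $\gamma<2$. On the sphere, \eqref{wardid} was proved in \cite{KRV} for at most two insertions of $T$, defined there as a field. Kupiainen and Oikarinen \cite{KO} adopted the definition \eqref{defT} and treated any number of insertions, using the smoothness of $Z$ in $\bx$ from \cite{Oik19}.\footnote{Their conformal weights are our $\Delta_i/2$. They vary $g^{-1}$ instead of $g$, which changes only contact terms.} Oikarinen \cite{Oik21} then treated closed surfaces of higher genus. An approach through Segal's amplitudes is developed in \cite{BGKR,WX,BGKRX}. With a boundary, Ward identities for the field $T$ were derived by Cercl\'e \cite{Cer24}, and the Virasoro structure of the amplitudes is studied in \cite{GRW}. We know of no construction in the literature of the derivatives \eqref{defT} for $d\ge4$, at the critical coupling, or in the presence of a boundary.

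\subsection{Main result}

\begin{theorem}\label{main}
In setting \textup{(A)} or \textup{(B)}, let $0<\gamma\le\sqrt{2d}$ and let the real weights $\alpha_i$ satisfy \eqref{seiberg}.
\begin{enumerate}
\item[(i)] $Z$ is smooth in $(g,\bx)$ and satisfies \eqref{diffeo} and \eqref{weyl}. For $d=2$ one has $\ba_g=\frac{c_L}6\bq_g$ with $c_L=1+6Q^2$.
\item[(ii)] For every $n$ the kernel in \eqref{defT} is a distribution on $M^n$ and satisfies \eqref{W1} and \eqref{W2}. It is a smooth function of $(z_1,\dots,z_n,\bx)$ where all these points are distinct and the $z_j$ are interior.
\item[(iii)] If $d=2$, then in every interior or boundary chart \eqref{wardid} holds up to a holomorphic function of $z$. On the Riemann sphere and on the upper half-plane, with no insertion at $\infty$, it holds exactly.
\end{enumerate}
\end{theorem}

The case $M=\mathbb S^2$, $\gamma<2$ is the main theorem of \cite{KO}. For $d\ge4$ the Ward identities do not determine the pointwise singularities of $T$. The next theorem gives the analogues of the two leading poles in \eqref{wardid}.

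\begin{theorem}\label{ope}
Assume \textup{(A)} and the hypotheses of Theorem \ref{main}. Let $z$ be normal coordinates at $p\in M$. Let $Y$ be the product of the vertex operators and of any number of stress-energy tensors, the latter tested against tensors vanishing near $p$. There is $\delta>0$ such that the following hold as $z\to0$.
\begin{enumerate}
\item[(a)] If $p=x_i$, then
\[
\langle T_{ab}(z)Y\rangle=\frac{2\pi d\,\Delta_i}{(d-1)|\mathbb S^{d-1}|}\Big(\frac{z_az_b}{|z|^2}-\frac{\delta_{ab}}d\Big)\frac{\langle Y\rangle}{|z|^d}+O(|z|^{\delta-d}).
\]
\item[(b)] If $p\notin\bx$ and $d\ge4$, then
\[
\langle T_{ab}(z)T_{a'b'}(0)Y\rangle=S_{aba'b'}(z)\langle Y\rangle+O(|z|^{\delta-2d}).
\]
Here $S$ is the stress-energy two-point function \eqref{defS} of the free field on $\R^d$. It is homogeneous of degree $-2d$ and depends only on $d$.
\end{enumerate}
\end{theorem}

Part (a) has the form expected of any conformal field theory \cite{Car87}. Part (b) says that the central charge $C_T$, which is the normalization of $S$, is independent of $Q$. Levy and Oz \cite{LO} predicted this from a Coulomb gas computation.

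The proofs in \cite{KO,Oik21} use that a surface has finitely many conformal moduli. This fails for $d\ge4$, where moreover the divergence and trace equations for $T$ are underdetermined. We proceed in three steps. First, all metric derivatives of the Green function are bounded kernels, because the coefficient of its logarithmic singularity does not depend on $g$. (For surfaces these derivatives are studied in \cite{Oik21}.) Second, we iterate Kahane's interpolation formula \cite{Kah}, as is done with replicas in spin glass theory \cite{Tal}. This bounds the derivatives of all orders using one fixed norm on the $h_j$, without fusion estimates. Third, \eqref{diffeo} trades derivatives in $z_j$ for derivatives in $g$, so that the fixed norm forces the kernels to be smooth. A similar trade is used by Ebin and Marsden \cite{EM}.

Section \ref{cov} defines $Z$ and proves its covariance. Section \ref{ward} proves the two theorems; we work in setting (A) until Section \ref{bdry}. Section \ref{prospects} states two questions that we leave open. The appendix treats the chaos measure and the determinant.

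\section{Covariant formulation of LCFT}\label{cov}

\subsection{Gaussian field}

We use the following facts from \cite{GJMS,Bra,GZ}. The objects $\bP_g$ and $\bq_g$ are covariant under diffeomorphisms, $\bP_g$ is symmetric, and
\begin{equation}\label{Pq}
\bP_g1=0,\qquad\bP_{e^{2\omega}g}=\bP_g,\qquad\bq_{e^{2\omega}g}=\bq_g+\bP_g\omega .
\end{equation}
In coordinates, the coefficients of order $k$ in $\bP_g$ are $\sqrt{\det g}$ times polynomials in $g^{-1}$ and the derivatives of $g$, with $d-k$ derivatives in each monomial. The same holds for $\bq_g$ with $k=0$. For $d=2$, $\mathcal Q_g$ is the Gauss curvature.

Fix a smooth probability density $\nu$ and define the Green function by
\[
\bP_gG_g(\cdot,y)=\delta_y-\nu,\qquad\nu(G_g(\cdot,y))=0 .
\]
It is symmetric and positive semidefinite. Let $X$ be the centred Gaussian field with covariance $G_g$.

On $\R^d$ one has $(-\Delta)^{d/2}\ln|x|^{-1}=\kappa\delta_0$. Since $G_g$ is the kernel of a classical pseudodifferential operator of order $-d$, it is smooth off the diagonal and maps $L^p$ to $W^{d,p}$ for $1<p<\infty$. Near the diagonal $G_g+\ln d_g$ is continuous, and
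\begin{equation}\label{Gest}
|\nabla^k(G_g+\ln d_g)|\le C_k\,d_g^{\,1/2-k}\qquad(k\ge1).
\end{equation}
We denote the value of $G_g+\ln d_g$ at $(y,y)$ by $H_g(y)$. Here and below, constants are locally uniform when $g$ and $\bx$ vary in smooth finite-dimensional families.

\subsection{Gaussian Multiplicative Chaos}

Fix an auxiliary metric $g_*$ and a smooth radial bump $\theta\ge0$ of integral one on $\R^d$. Let $X_\eps(y)$ be the average of $X$ against the probability measure proportional to $\theta(d_{g_*}(y,\cdot)/\eps)dv_{g_*}$. Put
\begin{equation}\label{meps}
m_{g,\eps}(dy)=n_\eps\,e^{\gamma X_\eps(y)-\frac{\gamma^2}2\E X_\eps(y)^2}dv_g(y),
\end{equation}
where $n_\eps=1$ if $\gamma<\sqrt{2d}$ and $n_\eps=|\ln\eps|^{1/2}$ if $\gamma=\sqrt{2d}$.

\begin{proposition}\label{gmc}
As $\eps\to0$, $m_{g,\eps}$ converges in law to a random measure $m_g$ whose law does not depend on $g_*$. The mass of a nonempty open set has negative moments of all orders, and for $0<q<1$
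\[
\E\,m_g(B(p,r))^q\le C_q\,r^{\gamma Qq-\gamma^2q^2/2}.
\]
\end{proposition}

This is standard for $\gamma<\sqrt{2d}$ \cite{Kah,RV,DHKS}. The appendix reduces the whole statement, critical case included, to the Euclidean theory.

\subsection{Liouville correlation functions}

Let $\rho_g=\sum_i\alpha_i\delta_{x_i}-Q\bq_g$, a signed measure of total mass $s$, and let $u_g=G_g\rho_g$. Define
\begin{align*}
W_g(dy)&=\mu\,e^{\gamma u_g(y)+\frac{\gamma^2}2H_g(y)}m_g(dy)\quad\text{on }M\setminus\bx,\\
\Phi&=\int_\R e^{sc}\,\E\exp\big(-e^{\gamma c}W_g(1)\big)\,dc,\\
\cE&=\sum_{i<j}\alpha_i\alpha_jG_g(x_i,x_j)+\sum_i\Big(\frac{\alpha_i^2}2H_g(x_i)-Q\alpha_iG_g\bq_g(x_i)\Big)+\frac{Q^2}2\bq_g(G_g\bq_g).
\end{align*}
Thus $\cE$ is $\frac12\rho_g(G_g\rho_g)$ with $G_g(x_i,x_i)$ replaced by $H_g(x_i)$. The correlation function is
\begin{equation}\label{defZ}
Z=Z_0\,e^{\cE}\,\Phi,\qquad Z_0=\big(v_g(M)/{\det}'P_g\big)^{1/2},
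\end{equation}
with the zeta-regularized determinant. This is the expression obtained from the path integral by applying the Girsanov theorem to the vertex operators and the curvature term. For $d=2$ and $\nu=v_g/v_g(M)$ it is the function studied in \cite{KO}.

Near $x_i$ the density $e^{\gamma u_g}$ is comparable to $d_g(\cdot,x_i)^{-\gamma\alpha_i}$. Summing the bound of Proposition \ref{gmc} over dyadic annuli and using $\alpha_i<Q$, we find $q,\delta>0$ such that, for each fixed $p$,
\begin{equation}\label{Wmom}
\E\,W_g(1)^q<\infty,\qquad\E\,W_g(B(p,r))^q\le Cr^\delta .
\end{equation}
Since $W_g(1)$ has all negative moments and $s>0$, we get $0<\Phi<\infty$.

The next computation is essentially that of \cite{DKRV,KO,DHKS}. Let $\bb_g$ be the density of order $\tau^0$ in the small time expansion of the kernel of $e^{-\tau P_g}$ on the diagonal. For $d=2$ it equals $\bq_g/6$.

\begin{proposition}\label{covariance}
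$Z$ does not depend on $\nu$. It satisfies \eqref{diffeo} and \eqref{weyl} with $\ba_g=\frac d2\bb_g+Q^2\bq_g$.
\end{proposition}

\begin{proof}
Let primes refer to a second density $\nu'$. Put $\xi=\nu'(X)$, $\varphi=G_g\nu'$ and $V=\E\xi^2$. Then $X'=X-\xi$ and $G'(x,y)=G(x,y)-\varphi(x)-\varphi(y)+V$. Hence
\[
\cE'=\cE-s\rho(\varphi)+\tfrac12s^2V,\qquad W'=e^{-\gamma(\xi+\rho(\varphi)-sV)}e^{-\gamma s\varphi}W,
\]
where $(\xi,m_g)$ is a joint subsequential limit of $(\xi,m_{g,\eps})$. Shift $c$ by $\xi+\rho(\varphi)-sV$. By the Girsanov theorem, which passes to this limit, the resulting weight $e^{s\xi-s^2V/2}$ multiplies $W$ by $e^{\gamma s\varphi}$. So $\Phi'=e^{s\rho(\varphi)-s^2V/2}\Phi$ and $Z'=Z$. As $Z$ depends on neither $\nu$ nor $g_*$, \eqref{diffeo} follows.

Now replace $g$ by $e^{2\omega}g$ and keep $\nu$. By \eqref{Pq}, $G_g$ and $s$ are unchanged, while
\[
H_g\mapsto H_g+\omega,\qquad m_g\mapsto e^{d\omega}m_g,\qquad u_g\mapsto u_g-Q\omega+Q\nu(\omega).
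\]
Since $\gamma Q=d+\gamma^2/2$, the measure $W_g$ is multiplied by $e^{\gamma Q\nu(\omega)}$, and so $\Phi$ is multiplied by $e^{-sQ\nu(\omega)}$. The increment of $\cE$ is
\[
sQ\nu(\omega)-\sum_i\Delta_i\omega(x_i)+Q^2\Big(\bq_g(\omega)+\frac12\int\omega\,\bP_g\omega\Big).
\]
Together with Lemma \ref{det} for the factor $Z_0$, this gives \eqref{weyl}.
\end{proof}

\section{Conformal Ward Identities}\label{ward}

To prove that a function of the metric is smooth, it suffices to do so along smooth finite-dimensional families. On an open subset of a Fr\'echet space this implies the chain rule and the continuity of the multilinear forms $D^n$ \cite{KM}. By the kernel theorem these forms are distributions.

The factor $Z_0$ is treated in Lemma \ref{det}, so we concentrate on
\[
F=\ln(Z/Z_0)=\cE+\ln\Phi .
\]

\subsection{The Green function}

Fix an admissible $g$ and a number $r_0$ much smaller than its injectivity radius. Let $B$ be either a ball $B(p,r)$ with $r\le r_0$, or all of $M$, in which case we set $r=r_0$. Small balls are needed only for Theorem \ref{ope}. Complete the smooth complex symmetric tensors supported in $B$ in the norm
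\[
\|h\|_r=\max_{k\le d}r^k\|\nabla^kh\|_\infty,
\]
and put
\[
w(y)=\frac r{r+d_g(y,B)},\qquad\ell=1+|\ln r|.
\]

\begin{proposition}\label{green}
There are $\eps_0,C>0$, independent of $B$, with the following properties. If $h$ is real and smooth and $\|h\|_r<\eps_0$, then $g+h$ is admissible. The functions
\[
h\mapsto G_{g+h}(x,y)-G_g(x,y)\quad(x\ne y),\qquad h\mapsto H_{g+h}(y)-H_g(y)
\]
extend holomorphically to the complex ball $\|h\|_r<\eps_0$, where they are bounded by $Cw(y)$.
\end{proposition}

\begin{proof}
Write $G=G_g$, and identify densities with functions by means of $v_g$. The operator $\bN_h=\bP_{g+h}-\bP_g$ has the form $\sum_{k=1}^de_k(h)\cdot\nabla^k$. Its coefficients are holomorphic in $h$, supported in $B$, and bounded by $Cr^{k-d}\|h\|_r$. Moreover $\int\bN_hu=0$ for every $u$.

\emph{Step 1: an inverse.} Let $\beta=1+\frac1{4d}$, so that $\beta(d-\frac12)<d$. Let $\cA$ be the space of $a\in L^\beta(B)$ with $\int a=0$, normed by $\|a\|_\cA=r^{d-d/\beta}\|a\|_{L^\beta}$. Then
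\begin{equation}\label{atom}
\|Ga\|_\infty+\sum_{k=1}^dr^{k-d/\beta}\|\nabla^kGa\|_{L^\beta(B)}\le C\|a\|_\cA .
\end{equation}
For $k=d$ this is the elliptic estimate. For $1\le k<d$ it follows from $|\nabla^kG|\le Cd_g^{-k}$ and Schur's test. To bound $Ga(x)$ we may subtract a constant from $G(x,\cdot)$. If $d_g(x,B)\le r$, we subtract $\ln(1/r)$ and use H\"older's inequality. Otherwise $G(x,\cdot)$ has bounded oscillation on $B$.

By \eqref{atom}, $\bN_hG$ has norm at most $C\|h\|_r$ on $\cA$. So $1+\bN_hG$ has a bounded holomorphic inverse when $\eps_0$ is small.

Suppose that $h$ is real and smooth and that $\bP_{g+h}u=0$. Then $a=\bP_gu=-\bN_hu$ lies in $\cA$ and $(1+\bN_hG)a=0$, so $u$ is constant. The same holds for $g+th$, $0\le t\le1$. By continuity of the eigenvalues, $g+h$ is admissible.

\emph{Step 2: correcting the singularity.} Take a smooth $\chi$ equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. With $e=\nabla_xd_g(x,y)$, put
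\begin{align*}
L_h(x,y)&=-\tfrac12\chi\big(d_g(x,y)/r\big)\ln\big(1+h_x(e,e)\big),\\
f_y&=\bN_hG(\cdot,y)+\bP_{g+h}L_h(\cdot,y)=\bP_{g+h}(G+L_h)(\cdot,y)-\delta_y+\nu .
\end{align*}
The distribution $f_y$ is supported in $\overline B$ and has integral zero. We claim that $\|f_y\|_\cA\le Cw(y)$.

Where $d_g(x,y)\ge r/2$, the first expression for $f_y$ gives $|f_y(x)|\le Cr^{1-d}/d_g(x,y)$. In $g$-normal coordinates at $y$, for $|x|<r/2$, \eqref{Gest} gives
\[
(G+L_h)(x,y)=-\tfrac12\ln\big((g+h)_y(x,x)\big)+\vartheta(x),\qquad|\nabla^k\vartheta|\le C\Big(\frac{|x|}r\Big)^{1/2}|x|^{-k}
\]
for $1\le k\le d$. The operator $\bP$ of the constant metric $(g+h)_y$ maps the first term to $\delta_y$. For real $h$ this follows from a linear change of variables, and for complex $h$ by analytic continuation. The coefficients of order $k$ in this operator and in $\bP_{g+h}$ differ by at most $C(|x|/r)|x|^{k-d}$. In particular the difference of the leading coefficients vanishes at $y$, so no further point mass appears. Hence $f_y$ is a function there, with
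\[
|f_y(x)|\le C(|x|/r)^{1/2}|x|^{-d}.
\]
Integrating the two bounds proves the claim. By dominated convergence $f_y\in\cA$ is holomorphic in $h$.

\emph{Step 3: conclusion.} Let $a_y=-(1+\bN_hG)^{-1}f_y$ and $U_y=L_h(\cdot,y)+Ga_y$. Then $|U_y|\le Cw(y)$ by \eqref{atom}, and
\[
\bP_{g+h}\big(G(\cdot,y)+U_y\big)=\delta_y-\nu+f_y+(1+\bN_hG)a_y=\delta_y-\nu .
\]
For real smooth $h$ it follows that $G_{g+h}(x,y)-G(x,y)=U_y(x)-\nu(U_y)$. The function $Ga_y$ is continuous, and $L_h+\ln(d_{g+h}/d_g)\to0$ as $x\to y$. So $H_{g+h}(y)-H_g(y)=Ga_y(y)-\nu(U_y)$. These two formulas give the extensions.
\end{proof}

Being uniformly bounded, the extensions are holomorphic for the supremum norm in $(x,y)$. By Cauchy's estimates, all their derivatives at $h=0$ are $O(w(y))$.

\subsection{Smoothness in the metric}

\begin{lemma}\label{interp}
Let $\lambda$ be a finite measure on a compact metric space. For $t$ in an open subset of $\R^n$, let $\Xi_t$ be a continuous centred Gaussian field with covariance $K_t$, and let $a_t$ be a continuous function. Assume that $K_t$ and $a_t$ are smooth in $t$ for the supremum norm, and put
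\[
W_t(dy)=e^{\Xi_t(y)-\frac12K_t(y,y)+a_t(y)}\lambda(dy).
\]
Then $\E e^{-W_t(1)}$ is smooth in $t$. Let $I\ne0$ be a multi-index. Suppose that at a given $t$, for some $A\ge1$ and some function $0\le w\le1$,
\[
|\partial_t^JK_t(y,y')|+|\partial_t^Ja_t(y)|\le Aw(y)\qquad(0\ne J\le I).
\]
Then, with $C_I$ depending only on $I$,
\begin{equation}\label{interpbound}
\big|\partial_t^I\,\E e^{-W_t(1)}\big|\le C_IA^{|I|}\,\E\big[\min(1,W_t(w))\,e^{-W_t(1)/2}\big].
\end{equation}
\end{lemma}

\begin{proof}
For a continuous function $f(y_1,\dots,y_k)$ put $[f]_k=\E[W_t^{\otimes k}(f)e^{-W_t(1)}]$. Let a dot denote one partial derivative in $t$, and abbreviate $K_{ij}=K_t(y_i,y_j)$, $a_i=a_t(y_i)$. For $f$ independent of $t$ we claim that
\begin{equation}\label{replica}
\begin{split}
\partial_t[f]_k={}&\Big[f\Big(\sum_{i<j\le k}\dot K_{ij}+\sum_{i\le k}\dot a_i\Big)\Big]_k-\Big[f\Big(\sum_{i\le k}\dot K_{i,k+1}+\dot a_{k+1}\Big)\Big]_{k+1}\\
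&+\tfrac12\big[f\dot K_{k+1,k+2}\big]_{k+2}.
\end{split}
\end{equation}
Suppose first that $\lambda$ has finite support, and let $\Psi=W^{\otimes k}(f)e^{-W(1)}$, regarded as a function of the masses $W_y$. In the Gaussian interpolation formula, the derivative of the covariance acts as $\frac12\sum\dot K(y,y')\partial_{\Xi(y)}\partial_{\Xi(y')}$, and $\partial_{\Xi(y)}=W_y\partial_{W_y}$. The first order part of this operator cancels the derivative of $-\frac12K_t(y,y)$. This leaves
\[
\partial_t\E\Psi=\E\Big[\frac12\sum_{y,y'}\dot K(y,y')W_yW_{y'}\,\partial_{W_y}\partial_{W_{y'}}\Psi+\sum_y\dot a(y)W_y\,\partial_{W_y}\Psi\Big],
\]
which is \eqref{replica}. A general $\lambda$ is a weak limit of finitely supported measures. Since $u^ke^{-u}$ is bounded, the integrated form of \eqref{replica} passes to the limit.

By induction, $\partial^I_t[1]_0$ is a linear combination, depending only on $I$, of terms $[f]_k$ with $1\le k\le2|I|$. Each $f$ is a product of at least one and at most $|I|$ factors $\partial^JK_{ij}$ or $\partial^Ja_i$. Such a term is at most $A^{|I|}\E[W_t(w)W_t(1)^{k-1}e^{-W_t(1)}]$ in absolute value, and \eqref{interpbound} follows.
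\end{proof}

The constant in \eqref{interpbound} does not depend on $\lambda$. For this reason the factor $n_\eps$ and the singularities at the $x_i$ cause no difficulty.

\begin{proposition}\label{smooth}
$F$ is smooth in $(g,\bx)$. For $h_1,\dots,h_n$ supported in $B$,
\begin{equation}\label{tame}
|D^nF(h_1,\dots,h_n)|\le C_n\,\ell^n\prod_j\|h_j\|_r .
\end{equation}
In particular, taking $B=M$, every $D^nF$ is bounded for the $C^d$ norm.
\end{proposition}

\begin{proof}
The logarithm of the deterministic density in $W_{g+h}$, relative to that in $W_g$, is
\begin{equation}\label{ah}
a_h=\gamma(G_{g+h}-G_g)\rho_{g+h}+\frac{\gamma^2}2(H_{g+h}-H_g)+\ln\frac{dv_{g+h}}{dv_g}-\gamma Q\,G_g(\bq_{g+h}-\bq_g).
\end{equation}
For $\|h\|_r<\eps_0$ the density $\bq_{g+h}-\bq_g$ is holomorphic in $h$, supported in $B$, and $O(r^{-d})$. By Proposition \ref{green}, $a_h$ is therefore holomorphic with values in bounded functions on $M\setminus\bx$. Its first three terms are $O(w)$ and the last is $O(\ell)$. In the same way $s$ and $\cE$ are holomorphic, with bounds $O(1)$ and $O(\ell)$. This proves the claims for $\cE$ at fixed $\bx$.

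Let $g_t=g+h(t)$ be a smooth family with $h(0)=0$. Let $0\le\varphi\le1$ be continuous with compact support in $M\setminus\bx$. Apply Lemma \ref{interp} on this support, with $\Xi_t$ equal to $\gamma$ times the regularized field of $g_t$, with $a_t=a_{h(t)}$, and with
\[
\lambda=n_\eps\,\mu\,e^{\gamma c}\,\varphi\,e^{\gamma u_g+\gamma^2H_g/2}\,dv_g .
\]
We use the same $g_*$ for all $t$. The $t$-derivatives of $K_t$ are then averages of those of $\gamma^2G_{g_t}$, so they are bounded uniformly in $\eps$.

Thus the functions $\E e^{-W_t(1)}$ are bounded in every $C^k$ near $t=0$, uniformly in $\eps$, $\varphi$ and $c$. As $\eps\to0$ and then $\varphi\uparrow1$, they converge pointwise to
\[
\Lambda(t,c)=\E\exp\big(-e^{\gamma c}W_{g_t}(1)\big).
\]
So they converge with all derivatives. The function $\Lambda$ is smooth in $t$ and inherits \eqref{interpbound}, for any continuous positive weight $w$.

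By the negative moments of $W_{g_t}(1)$, each $\partial_t^I\Lambda$ is $O(\min(1,e^{-kc}))$ for every $k$, locally uniformly in $t$. Since $s>0$, we may differentiate $\Phi=\int e^{s(t)c}\Lambda(t,c)dc$ under the integral. Taking $h(t)=\sum t_jh_j$ with $\|h_j\|_r=1$, and using \eqref{interpbound} with weight $1$ and $A=C\ell$, we obtain \eqref{tame}.

Finally, a smooth family of points $\bx_t$ is locally of the form $\psi_t(\bx_0)$ for a smooth family of diffeomorphisms. Then $F(g_t,\bx_t)=F(\psi_t^*g_t,\bx_0)$, which gives joint smoothness.
\end{proof}

With Lemma \ref{det} this proves Theorem \ref{main}(i). Differentiating \eqref{diffeo} along the flow of $v$ gives \eqref{W1} for $n=0$. Replace $g$ by $g+\sum t_jh_j$ in this identity and in \eqref{weyl}, and differentiate in each $t_j$. This gives \eqref{W1} and \eqref{W2} for all $n$. The identity \eqref{W1} also holds for $F$.

\subsection{The stress-energy tensor}

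\begin{proposition}\label{regular}
For any smooth tensors $\mathbf k=(k_1,\dots,k_l)$, $l\ge0$, the kernel of $\mathbf h\mapsto D^{l+n}F(\mathbf k,\mathbf h)$ is smooth in $(z_1,\dots,z_n,\bx)$ where these points are distinct.
\end{proposition}

\begin{proof}
Take disjoint coordinate patches $U_1,\dots,U_n$ avoiding $\bx$, and functions $\chi_j\in C_c^\infty(U_j)$ equal to $1$ on smaller patches $U_j'$. Let $h_j$ be supported in $U_j'$. The field $v=\chi_j\partial_a$ vanishes at the $x_i$. It satisfies $\cL_vh_j=\partial_ah_j$, and $\cL_vh_{j'}=0$ for $j'\ne j$. So \eqref{W1} reads
\begin{equation}\label{trade}
D^{l+n}F(\mathbf k,\dots,\partial_ah_j,\dots)=-D^{l+n+1}F(\cL_vg,\mathbf k,\mathbf h)-\sum_{i=1}^lD^{l+n}F(\dots,\cL_vk_i,\dots,\mathbf h).
\end{equation}
Iterating, we write $D^{l+n}F(\mathbf k,\partial^{J_1}h_1,\dots,\partial^{J_n}h_n)$ as a finite sum of terms $\pm D^{l'+n}F(\mathbf k',\mathbf h)$ with $l'\le l+\sum|J_j|$. The entries of $\mathbf k'$ are iterated Lie derivatives of $g$ and of the $k_i$, and do not depend on $\mathbf h$. By \eqref{tame},
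\begin{equation}\label{fixedorder}
|D^{l+n}F(\mathbf k,\partial^{J_1}h_1,\dots,\partial^{J_n}h_n)|\le C_J\prod_j\|h_j\|_{C^d}.
\end{equation}

Take for $h_j$ a cutoff times $e^{i\xi_j\cdot z}$ times a constant tensor. By \eqref{fixedorder} and the Leibniz rule, the Fourier transform $\widehat{\mathcal K}$ of the localized kernel satisfies
\[
|\xi^J\widehat{\mathcal K}(\xi)|\le C'_J(1+|\xi|)^{nd}
\]
for every $J$. It therefore decays rapidly, and the kernel is smooth in $z$.

Derivatives in $x_i$ are turned into further entries of $\mathbf k$ by \eqref{W1}, with $v$ supported near $x_i$. Hence every $\bx$-derivative of $\widehat{\mathcal K}$ decays rapidly as well, locally uniformly in $\bx$. This gives joint smoothness.
\end{proof}

Since $Z=Z_0e^F$, Proposition \ref{regular} and Lemma \ref{det} complete the proof of Theorem \ref{main}(ii).

\subsection{Ward identities in two dimensions}\label{twod}

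We prove Theorem \ref{main}(iii). All identities are extended complex linearly.

We first reduce to $\sigma=0$. One has $\ba_g=\frac{c_L}{24\pi}R_g\,dv_g$, with $R_g$ the scalar curvature. So for traceless $h$
\begin{equation}\label{Da}
D\ba_g(\omega)(h)=\frac{c_L}{24\pi}\int h_{ab}\nabla^a\nabla^b\omega\,dv_g .
\end{equation}
By locality, the higher derivatives of $\ba_g(\omega)$ vanish on tensors with disjoint supports. Hence \eqref{W2} shows that the variation $\dot\sigma=2\omega$ acts on correlations at distinct points in two ways. It produces the scalar factor in \eqref{weyl}, and it shifts each $T_{zz}$ by $-\frac{c_L}6(\partial_z^2\omega-\partial_z\sigma\,\partial_z\omega)$. The shift cancels the variation of the second term in $T$. So a change of $\sigma$ in the chart multiplies all $\lla\cdot\rra$ by one constant, and we may assume that $\sigma=0$ on any given compact part of the chart.

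There \eqref{defT} says that $h=\varphi\,d\bar z^2$ inserts $-\frac1\pi\int\varphi\,T\,d^2z$. For a smooth compactly supported function $v$,
\[
\cL_{v\partial_z}g=(\partial v)\,g+\bar\partial v\,d\bar z^2 .
\]
Subtract \eqref{W2}, with $2\omega=\partial v$, from \eqref{W1}. If $v$ vanishes near all insertions, we get $\int\bar\partial v\,\langle T(z)Y\rangle d^2z=0$. So $T$ is holomorphic away from the insertions, and likewise $\bar T$ is antiholomorphic.

Now let $v$ be holomorphic near the insertions, and let the $h_j$ have small supports.
\begin{itemize}
\item For $h_j=\varphi\,d\bar z^2$ we have $\cL_vh_j-2\omega h_j=(v\partial\varphi-\varphi\partial v)d\bar z^2$, and \eqref{Da} equals $\frac{c_L}{12\pi}\int\varphi\,v'''$.
\item For $h_j=\varphi\,dz^2$ we have $\cL_vh_j-2\omega h_j=\partial(v\varphi)dz^2$. This pairs to zero with $\bar T$, and \eqref{Da} vanishes.
\end{itemize}
Integrating by parts and removing the test functions, we obtain
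\[
-\frac1\pi\int\bar\partial v\,\langle T(z)Y\rangle\,d^2z=\sum_y\big(v(y)\partial_y+\Delta_yv'(y)\big)\langle Y\rangle+\frac{c_L}{12}\sum_jv'''(z_j)\langle Y_j\rangle .
\]
Take $v=(z-y_0)^k$, $k\ge0$, near one insertion point $y_0$, and $v=0$ near the others. The left side is then the residue of $(z-y_0)^k\langle T(z)Y\rangle$ at $y_0$. Thus all principal parts are those of \eqref{wardid}.

Under M\"obius changes of chart $T$ transforms as a quadratic differential. On the sphere it is therefore $O(z^{-4})$ at infinity, and Liouville's theorem gives \eqref{wardid} exactly. \qed

\subsection{Short distance behaviour}

We prove Theorem \ref{ope}. Write $\dot\bP_h$ and $\dot\bq_h$ for the derivatives of $\bP_g$ and $\bq_g$ in the direction $h$. A superscript $0$ refers to the Euclidean metric of the coordinates $z$, and $G^0(z,z')=-\ln|z-z'|$. The kernel $S$ is defined, for $h_1,h_2$ with disjoint supports, by
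\begin{equation}\label{defS}
\tfrac12\Tr\big(\dot\bP^0_{h_1}G^0\dot\bP^0_{h_2}G^0\big)=\frac1{(4\pi)^2}\iint S^{aba'b'}(z-z')\,h_{1,ab}(z)h_{2,a'b'}(z')\,dz\,dz' .
\end{equation}

Let $B=B(p,r)$. Let $h$ and $h_1$ be supported in $\{r/4<|z|<r\}$ and $h_2$ in $\{|z|<r/8\}$, all with $\|\cdot\|_r\le1$. The exponent $\delta>0$ may decrease from step to step.

\emph{Step 1: the chaos term is negligible.} We claim that
\begin{equation}\label{negl}
|D\ln\Phi(h)|+|D^2\ln\Phi(h_1,h_2)|\le Cr^\delta .
\end{equation}
The first three terms of \eqref{ah}, and the covariance, have derivatives $O(w)$. Consider the last term of \eqref{ah}. By locality $D^2\bq_g(h_1,h_2)=0$. The total mass $\bq_g(1)$ is the integral of a local expression, so its first variation is the pairing with a smooth tensor. Hence $\dot\bq_h(1)=O(r^d)$. Subtracting a constant from $G_g(y,\cdot)$ as in \eqref{atom}, we get
\[
|G_g\dot\bq_h(y)|\le C(w(y)+\ell r^d)\le Cw(y).
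\]
The same holds for $h_1$ and $h_2$. So the relevant derivatives of $s$ are $O(r^d)$, and \eqref{interpbound} applies with the weight $w$ and $A=C$.

By the Cauchy--Schwarz inequality and $\min(1,u)^2\le u^q$, the left side of \eqref{negl} is at most
\[
Cr^d+C\big(\E W_g(w)^q\big)^{1/2}\int(1+|c|)e^{(s+\gamma q/2)c}\Lambda(0,c)^{1/2}dc .
\]
The integral is finite. Since $w\le\sqrt r$ outside $B(p,\sqrt r)$, \eqref{Wmom} gives \eqref{negl}.

\emph{Step 2: the Gaussian terms.} Write $u=u_g$ and $\eta_h=\dot\bP_hu+Q\dot\bq_h$. From $DG_g(h)=-G_g\dot\bP_hG_g$ we get $Du(h)=-G_g\eta_h$ and
\[
D\cE(h)=-\tfrac12\int u\,\dot\bP_hu-Q\,\dot\bq_h(u),\qquad D^2\cE(h_1,h_2)=\eta_{h_1}(G_g\eta_{h_2}).
\]
In the coordinates $z/r$, the metric $r^{-2}g$ is Euclidean up to $O(r^2)$ in every $C^k$. Moreover $\dot\bP_h$ kills constants, $\int\dot\bP_hu=0$, and $\dot\bq_h^0(1)=0$.

In case (a), \eqref{Gest} thus allows us to replace $u$ by $u^0=-\alpha_i\ln|z|$ and $g$ by the Euclidean metric, at a cost $O(r^{1/2})$. Also $D\ln Z_0(h)=O(r^d)$ by Lemma \ref{det}. Hence
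\begin{equation}\label{weaka}
D\ln Z(h)=-\frac1{4\pi}\int T^0\cdot h\,dz+O(r^\delta),
\end{equation}
where the main term is by definition $-\frac12\int u^0\dot\bP^0_hu^0-Q\dot\bq_h^0(u^0)$. The tensor $T^0$ is smooth off the origin, $O(d)$-equivariant and homogeneous of degree $-d$. It is traceless, as we see by taking $h=2\omega g$, using \eqref{weyl} and letting $r\to0$. So
\[
T^0_{ab}=A\,|z|^{-d}\big(z_az_b/|z|^2-\delta_{ab}/d\big)
\]
for a constant $A$.

To find $A$, take $\omega=\chi(|z|/r)$ and $v=\omega\,z\cdot\partial$, with $\chi$ as in Proposition \ref{green}. By \eqref{W1} and \eqref{weyl}, $D\ln Z(\cL_vg-2\omega g)=\Delta_i+O(r^d)$. The tensor $\cL_vg-2\omega g$ equals $2\chi'(|z|/r)z_az_b/(r|z|)$ up to an error of norm $O(r)$, and this error contributes $O(r\ell)$ by \eqref{tame}. Letting $r\to0$ in \eqref{weaka}, we find
\[
\frac A{2\pi}\Big(1-\frac1d\Big)|\mathbb S^{d-1}|=\Delta_i ,
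\]
which is the constant in (a).

In case (b), $u$ is smooth near $p$, so $\eta_{h_j}=Q\dot\bq^0_{h_j}+O(r^{1-d})$. By \eqref{Gest},
\[
D^2\cE(h_1,h_2)=Q^2\,\dot\bq_{h_1}^0(G^0\dot\bq_{h_2}^0)+O(r^{1/2}).
\]
Up to terms at least quadratic in the curvature, $\mathcal Q_g$ is a multiple of $\Delta_g^{d/2-1}R_g$ \cite{Bra}. So $\dot\bq_{h_j}^0=\Delta^{d/2-1}\varphi_j\,dz$ with $\varphi_j$ supported in $\supp h_j$, and the main term equals $Q^2\int\varphi_1\,\Delta^{d-2}G^0\varphi_2$. For $d\ge4$ we have $d-2\ge d/2$. Then $\Delta^{d-2}G^0$ is a differential operator, and the term vanishes. Lemma \ref{det} and \eqref{Gest} now give
\begin{equation}\label{weakb}
D^2\ln Z(h_1,h_2)=\tfrac12\Tr\big(\dot\bP^0_{h_1}G^0\dot\bP^0_{h_2}G^0\big)+O(r^\delta).
\end{equation}

\emph{Step 3: pointwise bounds.} Let $\mathcal K_r$ be the kernel of the error term in \eqref{weaka} or \eqref{weakb}. We write it in the coordinates $z/r$ and localize it by fixed cutoffs. We have shown that $|\widehat{\mathcal K}_r(\xi)|\le Cr^\delta(1+|\xi|)^{2d}$.

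Run the proof of Proposition \ref{regular} in these coordinates. The tensors $\mathbf k'$ are supported in $B$ and have bounded norms $\|\cdot\|_r$. By \eqref{tame}, the constants $C_J$ grow at most like powers of $\ell$. The kernels coming from $Z_0$ and from the main terms are bounded in every $C^k$. So
\[
|\widehat{\mathcal K}_r(\xi)|\le C_k\,r^{-1}(1+|\xi|)^{-k}\quad\text{for every }k.
\]
Integrating the minimum of the two bounds, with $k$ large, gives $\|\mathcal K_r\|_\infty\le Cr^{\delta/2}$.

\emph{Step 4: further insertions.} Let $f_1,\dots,f_l$ be the test tensors in $Y$, and put $g_t=g+\sum t_jf_j$. These metrics agree near $p$, so the main terms do not depend on $t$. Step 3 holds uniformly for small $t$.

We also have $\|\partial_t^I\mathcal K_r\|_\infty\le C_Ir^{-m}$, with $m$ independent of $I$. For the part coming from $F$, apply \eqref{trade} with the $f_j$ as entries of $\mathbf k$, and then \eqref{tame} with $B=M$. A bound on the supremum requires a fixed number of applications of \eqref{trade}. The Lie derivatives of the $f_j$ vanish, and each of the boundedly many other tensors has $C^d$ norm $O(r^{-d})$. For the part coming from $Z_0$, use Lemma \ref{det} and the fact that $G_{g_t}-G_g$ is smooth in all variables near $(p,p)$.

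The interpolation inequality $\|\cdot\|_{C^l}\le C\|\cdot\|_{C^0}^{1-l/k}\|\cdot\|_{C^k}^{l/k}$ in the variable $t$, with $k$ large, now gives $\partial_t^I\mathcal K_r=O(r^{\delta/4})$ for $|I|\le l$. Take $r=2|z|$, multiply by $Z(g_t,\bx)$, and apply $\partial_{t_1}\cdots\partial_{t_l}$ at $t=0$. This proves (a). It also proves (b), since $D^2Z/Z-D^2\ln Z=D\ln Z\otimes D\ln Z$ has a kernel which is bounded near $(p,p)$, together with its $t$-derivatives. \qed

\subsection{Surfaces with boundary}\label{bdry}

We prove Theorem \ref{main} in setting (B).

\emph{Definitions.} With $K_g$ and $k_g$ the Gauss and geodesic curvatures, set
\[
\int f\,\bP_gu=\frac1{2\pi}\int\langle\nabla f,\nabla u\rangle\,dv_g,\qquad\bq_g=\frac1{2\pi}(K_g\,dv_g+k_g\,d\ell_g).
\]
Then \eqref{Pq} holds and $G_g$ is the Neumann Green function. For $y\in\partial M$, let $H_g(y)$ be the diagonal value of $G_g+2\ln d_g$ along the boundary. Let $m_g^\partial$ be the chaos \eqref{meps} of $\frac\gamma2X$ with respect to $\ell_g$. The bulk and boundary measures converge jointly; see the end of Section \ref{appgmc}. Put
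\[
W_g^\partial=\mu_\partial\,e^{\frac\gamma2u_g+\frac{\gamma^2}8H_g}\,m_g^\partial .
\]
Define $Z$ by \eqref{defZ}, with $e^{\gamma c}W_g(1)+e^{\gamma c/2}W_g^\partial(1)$ in place of $e^{\gamma c}W_g(1)$, and with the customary factor $\exp(\frac1{8\pi}\int k_g\,d\ell_g)$ in $Z_0$. We take $F=Z/Z_0$ instead of its logarithm, so that positivity of $Z$ (see \cite{HRV,Wu}) is not needed.

The proof of Proposition \ref{covariance} applies. On the boundary $H_g$ changes by $2\omega$, and one uses $\gamma Q/2=1+\gamma^2/4$. The Neumann heat coefficient is $\frac16\bq_g(\omega)-\frac1{8\pi}\int\partial_n\omega\,d\ell_g$, with $n$ the outer normal \cite{BG}. Its second term is cancelled by the extra factor in $Z_0$, so $\ba_g=\frac{c_L}6\bq_g$.

\emph{Smoothness.} Let $(g_t,\bx_t)$ be a smooth family, with $t$ near $0$, and fix a collar of each boundary circle. On the collar let $\xi_t$ be the positive $g_t$-harmonic function which vanishes on $\partial M$, is constant on the other edge, and has flux $2\pi$. Together with its conjugate $\vartheta_t\in\R/2\pi\mathbb Z$ it gives conformal coordinates, smooth up to the boundary and in $t$.

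The maps $(\xi_0,\vartheta_0)^{-1}\circ(\xi_t,\vartheta_t)$, defined near $\partial M$, extend to a smooth family of diffeomorphisms of $M$. By \eqref{diffeo} and the integrated form of \eqref{weyl}, we may therefore assume that $g_t=d\xi_0^2+d\vartheta_0^2$ near $\partial M$. We then move the insertions back to $\bx_0$ by diffeomorphisms which near $\partial M$ act on $\vartheta_0$ alone. After these reductions $\bx$ is fixed, and $g_t$ extends to a smooth family of reflection symmetric metrics on the double $\hat M$.

Take $\nu$ supported in the interior and symmetrize it on $\hat M$. With $\bar y$ the mirror image of $y$,
\[
G(x,y)=\hat G(x,y)+\hat G(x,\bar y).
\]
Likewise $H(y)=\hat H(y)+\hat G(y,\bar y)$ in the interior, and $H=2\hat H$ on $\partial M$. So Proposition \ref{green} on $\hat M$ gives bounded holomorphic extensions of the increments of $G$ and $H$.

The proof of Proposition \ref{smooth} now goes through. Lemma \ref{interp} is applied on the disjoint union of compact subsets of the interior and of $\partial M$, with $\Xi=\gamma X_\eps$ on the first and $\Xi=\frac\gamma2X_\eps$ on the second. It yields smoothness, and the $C^d$ bound \eqref{tame} for tensors which are smooth and reflection symmetric on $\hat M$. Only such tensors are needed for the case $l=0$ of Proposition \ref{regular}. With Lemma \ref{det}, this proves (i) and (ii).

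\emph{Reflection.} Section \ref{twod} gives the poles at interior points. Take a half-disc in a boundary chart, with $\sigma=0$, which contains no interior insertion. By the mean value property, the fields $T,\bar T$ in $Y$ may be regarded as tested against tensors supported away from it. Define a distribution on the full disc by
\[
\Theta(\varphi)=-\pi\,D\langle Y\rangle\big(\varphi(z)\,d\bar z^2+\varphi(\bar z)\,dz^2\big).
\]
Off the real axis it equals $\langle T(z)Y\rangle$, with the doubling convention.

For a test function $v$ on the disc, the field $V=v(z)\partial_z+v(\bar z)\partial_{\bar z}$ is tangent to $\partial M$. With $2\omega=\partial v(z)+(\partial v)(\bar z)$,
\[
\cL_Vg-2\omega g=\bar\partial v(z)\,d\bar z^2+(\bar\partial v)(\bar z)\,dz^2 .
\]
The anomaly vanishes on the half-disc, so \eqref{W1} and \eqref{W2} give
\[
-\tfrac1\pi\Theta(\bar\partial v)=\sum_{x_i\in\partial M}\big(v(x_i)\partial_{x_i}+\Delta_i\,\partial v(x_i)\big)\langle Y\rangle .
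\]
Since $\bar\partial(1/z)=\pi\delta_0$, this says that $\Theta$ minus the boundary terms of \eqref{wardid} is annihilated by $\bar\partial$. By Weyl's lemma the difference is holomorphic in the disc. On the half-plane, the same statement in the chart $-1/z$ gives decay at infinity, and Liouville's theorem completes the proof of (iii). \qed

\section{Prospects: subleading terms and boundaries}\label{prospects}

Let $v$ be a conformal Killing field near a closed ball $\Omega$ which contains $x_i$ in its interior and no other insertion, and put $\omega=\operatorname{div}v/d$. Multiply $v$ and $\omega$ by cutoffs tending to $1_\Omega$ in \eqref{W1} and \eqref{W2}. In every dimension this gives
\[
\frac1{2\pi}\int_{\partial\Omega}\langle T_{ab}\,Y\rangle\,n^av^b=\big(v(x_i)\cdot\partial_{x_i}+\Delta_i\omega(x_i)-\ba_g(1_\Omega\omega)\big)\langle Y\rangle .
\]
So, in a flat region, the analogue of the simple pole of \eqref{wardid} is present in integrated form. For $d\ge4$ we have not proved its pointwise form, which would require an expansion in Theorem \ref{ope}(a) with error $o(|z|^{1-d})$. We have also not treated boundaries for $d\ge4$. Lemma \ref{interp} and the identity \eqref{trade} would apply there, but our doubling argument is two-dimensional.

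\section{Appendix}

\subsection{Proof of Proposition \ref{gmc}}\label{appgmc}

We use two known results.
\begin{itemize}
\item[(E)] Let a Gaussian field on a domain of $\R^d$ have covariance $-\ln|x-y|$ plus a smooth function. For $\gamma\le\sqrt{2d}$, the measures \eqref{meps} built from its convolution approximations converge in probability. The limit has no atoms and locally satisfies the moment bounds of Proposition \ref{gmc}. See \cite{RV} and, for the critical case, \cite{DRSV,JSW,Pow}.
\item[(U)] Let two sequences of H\"older continuous Gaussian fields on a compact doubling space have covariances whose difference is bounded and tends to zero uniformly away from the diagonal. Form their chaos measures with the same reference measures. If one sequence converges in law to a measure without atoms, then the other has the same limit \cite[Theorem 1.1]{JS}.
\end{itemize}

Let $\Gamma=-\ln|\cdot|+\theta*\theta*\ln|\cdot|$. Its Fourier transform is a positive multiple of $(1-\hat\theta^2)|\xi|^{-d}$, so it is the covariance of a stationary field $X^\Gamma$. As a function of the radius, $\Gamma(t)\to0$ at infinity and $t\Gamma'(t)$ is bounded.

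In a chart, the covariances of $X_\eps$ and $X^\Gamma_\eps$ differ by $O(1)$. Kahane's convexity inequality \cite{Kah} gives, for $f\ge0$ supported in the chart,
\[
\E e^{-m_{g,\eps}(f)}\le\E e^{-\zeta m^\Gamma_\eps(f)},\qquad\E e^{-m^\Gamma_\eps(f)}\le\E e^{-\zeta m_{g,\eps}(f)},
\]
where $\zeta$ is an independent lognormal variable with a fixed law. By (E), the family $m_{g,\eps}$ is tight. Negative moments and moments of order $q\in(0,1)$ are integrals of Laplace transforms, so every limit point has the stated bounds. By stationarity and Fubini's theorem, $m^\Gamma$ does not charge a given compact null set. Hence small neighbourhoods of such a set have small $m_{g,\eps}$-mass in probability as $\eps\to0$.

It remains to identify the limit. Fix $\eta>0$ and a continuous $f\ge0$. Triangulate $M$ so finely that each simplex has coordinates in which $|\ln(d_g(x,y)/|x-y|)|\le\eta$. Choose a compact set $M_\eta$ inside the union of the open $d$-simplices, such that restricting $f$ to $M_\eta$ changes $\E e^{-m_{g,\eps}(f)}$ by at most $\eta$ for small $\eps$.

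Let $X^{(\tau)}$ be the regularization of $X$ at scale $\tau$ with $g_*=g$, and let $G^{(\tau)}$ be its covariance. Then
\[
G_g-G^{(\tau)}-\Gamma(d_g/\tau)\to0\quad\text{uniformly as }\tau\to0 .
\]
Indeed, where $d_g\ge L\tau$, both $G_g-G^{(\tau)}$ and $\Gamma(d_g/\tau)$ are $O(1/L)$. Where $d_g\le L\tau$, rescale by $\tau$ and use the continuity of $G_g+\ln d_g$.

On the $j$th simplex put $X'=X^{(\tau)}+X^\Gamma_j(\cdot/\tau)$, with independent copies $X^\Gamma_j$. For small $\tau$, the covariances of $X'$ and $X$ differ by at most $C\eta$ near $M_\eta$. So do those of their regularizations on $M_\eta$. Interpolate linearly between the latter and use \eqref{replica} with $k=0$. It shows that the two Laplace transforms differ by at most $C\eta$.

By (E) and (U), the chaos of $X'$ on $M_\eta$ converges in law to a limit independent of $g_*$. As $\eta$ is arbitrary, $\E e^{-m_{g,\eps}(f)}$ converges to a limit independent of $g_*$. \qed

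In setting (B), the covariances of $X$ in the interior and of $X/\sqrt2$ on the boundary already have the form (E) in conformal charts. The same argument, with $X'=X$, gives the joint convergence of $m_{g,\eps}$ on compact subsets of the interior and of $m_{g,\eps}^\partial$.

\subsection{The determinant}

The following is standard; the anomaly formula is in \cite{BO}.

\begin{lemma}\label{det}
$Z_0$ is smooth and invariant under diffeomorphisms. The form $D\ln Z_0$ has a smooth kernel, which depends smoothly on parameters, and $D\ln Z_0(2\omega g)=\frac d2\bb_g(\omega)$. If $h_1,h_2$ have disjoint supports, then
\[
D^2\ln Z_0(h_1,h_2)=\tfrac12\Tr\big(\dot\bP_{h_1}G_g\dot\bP_{h_2}G_g\big).
\]
The kernel of $D^n\ln Z_0$ is smooth at distinct points.
\end{lemma}

\begin{proof}
Let powers of $P=P_g$ vanish on constants. The small time expansion of the heat kernel holds with all derivatives, including those in parameters \cite{Gil}. Hence $\ln\det'P$ is smooth along smooth families, and its variation is the finite part of $\Tr(\dot PP^{-1-\zeta})$ at $\zeta=0$. As $\dot P$ is a differential operator whose coefficients are linear in the derivatives of $h$, this finite part is the pairing of $h$ with a smooth tensor.

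For $h=2\omega g$ we have $\dot P=-d\,\omega P$. The finite part is then $-d\big(\bb_g(\omega)-v_g(\omega)/v_g(M)\big)$. Its second term cancels the variation of the volume in $Z_0$.

Now let $g'=g$ near $\supp h_1$. There the two heat kernels differ by $O(\tau^\infty)$ with all derivatives. So the difference of the two finite parts is $\Tr(\dot P(P_{g'}^{-1}-P_g^{-1}))$, the trace of a smooth kernel. Write
\[
\dot P=\kappa\,\dot\bP_{h_1}/dv_g-\tfrac12(\operatorname{tr}_gh_1)P .
\]
Since $1-PP^{-1}$ is the projection on constants, the second term cancels the difference of the volume terms. In the first term, the kernel of $\kappa P^{-1}$ may be replaced by $G_g$, because $\dot\bP_{h_1}$ is symmetric and kills constants. Thus
\[
D\ln Z_0|_{g'}(h_1)-D\ln Z_0|_g(h_1)=-\tfrac12\Tr\big(\dot\bP_{h_1}(G_{g'}-G_g)\big).
\]
Differentiating in $g'$ with $DG_g(h)=-G_g\dot\bP_hG_g$ gives the stated formula. Further derivatives, in directions with disjoint supports, are sums of traces of cyclic products of the $\dot\bP_{h_j}G_g$. These involve $G_g$ only off the diagonal, so their kernels are smooth.
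\end{proof}

The same proof, with the Neumann heat kernel \cite{Gil,BG}, gives smoothness in setting (B), together with the statements on kernels at interior points.

\end{document}
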